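\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\cS}{{\cal S}}

\begin{document}

\title{The Optimal Vortex Shell for Dissipative Quantum Phase Slippage\\
in Charge Density Wave Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weak-field tunneling exponent for the nucleation of a circular vortex ring in a charge density wave with ohmic dissipation. Neither the time dependence of the radius nor the phase around the ring is prescribed. When friction in the vortex core dominates, the bounce equation coincides with Babenko's equation for gravity waves on deep water. We prove that a least-action bounce exists and obeys Bernoulli's law, and we use this law to fix its action within $0.3\%$. At a weak field $\varepsilon$ the exponent is proportional to $\varepsilon^{-3}\ln^3(1/\varepsilon)$ with core friction and to $\varepsilon^{-3}\ln^2(1/\varepsilon)$ with phase friction alone. The second coefficient is obtained exactly. For weak damping we bound the exponent on both sides. The divergence with the sample size found in earlier work is absent.
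\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

A charge density wave (CDW) in a quasi-one-dimensional conductor behaves as a pinned elastic medium, as described by the Fukuyama--Lee--Rice (FLR) model \cite{Gruner,FLR}. To carry a steady current past a contact or a strong pinning center, it must add or remove wave fronts. This phase slippage proceeds by the growth of dislocation loops, which are vortex rings of the phase.

At low temperature the rings can appear by tunneling. In thin samples of o-TaS$_3$, Zaitsev-Zotov found a temperature independent conductance $G$ which depends on the electric field as $\exp[-(\varepsilon_0/\varepsilon)^2]$ \cite{ZZ}. Semiclassically one has
\begin{equation}
G\propto {\rm e}^{-S_{\rm B}/\hbar},
\end{equation}
where $S_{\rm B}$ is the action of the bounce \cite{Coleman}. Duan obtained the observed law from a spherical ``vortex shell'', the surface swept by the ring in imaginary time \cite{Duan}. Maki included the stress that accumulates at a strong pinning center \cite{Maki}. Hatakenaka {\it et al.} studied the effect of the sample thickness \cite{Hatakenaka}, and Hayashi that of the quasiparticles produced in the core \cite{Hayashi}.

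Miyake and Matsukawa (MM) added two ohmic terms of the Caldeira--Leggett type \cite{CL}, one acting on the phase and one on the core \cite{MM}. They did not solve the resulting variational problem. They took the phase to be that of a straight vortex, and the shell to be a sphere for weak damping and a cylinder for strong damping. This gave a shift of the field in the first regime and a term in $\varepsilon^{-3}$ in the second, with coefficients that grow without bound with the sample size. We know of no later solution of their problem. The studies of damped soliton pairs \cite{Hida} and vortex pairs \cite{Iengo}, and a recent study of a bounce with long-range interactions \cite{Pagni}, do not involve a friction that grows with the size of the nucleus.

In this paper we optimize over both the phase and the shape of the shell. We integrate out the phase in \S\,\ref{sec:form}. In \S\,\ref{sec:weak} we prove that dissipation costs at most a shift of the field, which we give explicitly in eq.\,(\ref{eq:weak}). In \S\,\ref{sec:strong} we derive a first integral of the overdamped bounce equation and obtain our main results, the weak-field laws (\ref{eq:maincore}) and (\ref{eq:mainphase}) with their coefficients. We compare them with those of MM in \S\,\ref{sec:conc}. The existence and regularity of the bounce are proved in the Appendix.

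%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Formalism}
\label{sec:form}

We use the scaled coordinates of ref.~\cite{MM}, in which the FLR action is isotropic and the imaginary time $\tau$ is a length. The chains run along $z$, and ${\bf r}=(x,y)$. As in that work, the ring is a circle of radius $R(\tau)\ge0$ with a fixed center in the plane $z=0$. We take it to be small compared with the sample, and treat the medium as infinite. Let $\chi({\bf r},\tau)$ be $1$ in the slipped region $r<R(\tau)$ and $0$ outside. The volume $V=\pi\int R^2\dd\tau$ of this region is assumed finite.

Measured from the metastable state, the Euclidean action is
\begin{align}
\delta S_{\rm E}={}&A_0\int_{z\ne0}\dd^2r\,\dd z\,\dd\tau\,(\partial_\mu\phi)^2
+\frac{A_0}{2\xi}\int\dd^2r\,\dd\tau\,(\Delta\phi-2\pi\chi)^2-2\pi^2A_0hV\nonumber\\
&+\frac{\eta\gamma^2}{2\pi}\int\dd^2r\,\dd z\,\dd\tau\,\dd\tau'\,
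\frac{[\phi(\tau)-\phi(\tau')]^2}{(\tau-\tau')^2}
+\frac{\eta_{\rm v}\gamma^3}{2}\int\dd\tau\,\dd\tau'\,R(\tau)
\frac{[R(\tau)-R(\tau')]^2}{(\tau-\tau')^2},
\label{eq:model}
\end{align}
with
\begin{equation}
h=\frac{2e(L+2\xi)}{\pi\hbar v_{\rm F}}\,\varepsilon .
\end{equation}
Here $A_0$ is the phase stiffness, $\gamma$ the anisotropy ratio, $L$ the distance between strong pinning centers, and $\eta$ and $\eta_{\rm v}$ the friction coefficients of the phase and the core. All terms but the second are those of MM. The second ties the phase jump $\Delta\phi$ across $z=0$ to $2\pi\chi$. It gives a definite form to the cutoff at the core size $\xi$, as in the piecewise quadratic model of crystal dislocations \cite{KCO}. We assume $h\xi<1$ and write
\begin{equation}
\Gamma=\frac{\eta\gamma^2}{A_0},\qquad
\beta=\frac{\eta_{\rm v}\gamma^3}{4\pi A_0},\qquad
\ell=\ln\frac1{h\xi}.
\end{equation}

The phase can be eliminated exactly. A Fourier component $({\bf q},\omega)$ has the bulk action
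\[
A_0\int\dd z\,\left(|\partial_z\phi|^2+\kappa^2|\phi|^2\right),\qquad
\kappa=\sqrt{q^2+\omega^2+\Gamma|\omega|}.
\]
For a given jump the minimum is $A_0\kappa|\Delta\phi|^2/2$, reached at $\phi=\frac12\Delta\phi\,{\rm sgn}(z)\,{\rm e}^{-\kappa|z|}$. Minimizing over the jump as well, we get
\begin{equation}
\cS[R]\equiv\frac{\delta S_{\rm E}}{2\pi^2A_0}=Q+\beta D-hV,
\label{eq:action}
\end{equation}
where
\begin{align}
Q&=\int\frac{\dd^2q\,\dd\omega}{(2\pi)^3}\,b_\xi(\kappa)\,|\hat\chi|^2,
\qquad b_\xi(\kappa)=\frac{\kappa}{1+\xi\kappa},\\
D[R]&=\frac1{2\pi}\int\dd\tau\,\dd\tau'\,
\frac{[R(\tau)+R(\tau')][R(\tau)-R(\tau')]^2}{(\tau-\tau')^2}
=\int R^2\Lambda R\,\dd\tau .
\label{eq:D}
\end{align}
The operator $\Lambda$ multiplies a Fourier component by $|\omega|$. Note that $D$ is cubic in $R$ and does not change when time is stretched.

The bounce is a saddle point, so an estimate within one family of shapes does not locate it. We define its action as the height of the lowest pass leading out of the metastable state,
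\begin{equation}
S_{\rm B}=2\pi^2A_0\,\inf_{\rm paths}\ \sup_\lambda\ \cS[R_\lambda].
\label{eq:pass}
\end{equation}
A path $R_\lambda$ starts at $R=0$, ends at a shell with $\cS<0$, and changes $\chi$ continuously in the $L^2$ norm. Any one path gives an upper bound on $S_{\rm B}$. A lower bound must hold for all paths.

We shall use two properties of $Q$. The first concerns a static ring, whose elastic energy is
\begin{equation}
E(R)=2\pi R\,\Sigma(R/\xi),\qquad
\Sigma(y)=\int_0^\infty\frac{J_1(x)^2}{1+x/y}\,\dd x .
\end{equation}
Clearly $\Sigma(y)$ increases and $\Sigma(y)/y$ decreases. From $J_1(x)^2=(1-\sin2x)/\pi x+O(x^{-2})$ we have, uniformly for $y\ge1$,
\begin{equation}
\Sigma(y)=\pi^{-1}\ln y+O(1).
\label{eq:Sigma}
\end{equation}
The line tension is thus $2\pi A_0\ln(R/\xi)$. (MM use twice this value.) Since $\kappa\ge q$, every shell satisfies $Q\ge\int E(R)\dd\tau$.

The second property is a rearrangement inequality. For any $a>0$ we have $a\,b_a(x)=1-\int_0^\infty{\rm e}^{-s(1+ax)}\dd s$, and ${\rm e}^{-s|k|^\nu}$ with $0<\nu<2$ is a positive superposition of Gaussians. A quadratic form with the symbol $b_a({\rm const}\,|k|^\nu)$ therefore equals the volume divided by $a$, minus a pair integral with a positive, radially decreasing kernel. By the Riesz inequality \cite{LL}, such a pair integral does not decrease under symmetric decreasing rearrangement. At fixed volume the form is hence least for a ball, or for an interval in one dimension.

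%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Effects of Weak Damping}
\label{sec:weak}

Put $k=\sqrt{q^2+\omega^2}$, and let $Q_0(\rho)$ be the value of $Q$ for a ball of radius $\rho$ at $\Gamma=0$. The barrier along the family of undamped balls is
\begin{equation}
S_0(h)=2\pi^2A_0\max_\rho\left[Q_0(\rho)-\frac{4\pi}3h\rho^3\right].
\end{equation}
For small $h$ it is proportional to $\ell^3/h^2$, which is the law of Duan and Maki.

Since $\kappa\ge k$ and $D\ge0$, the rearrangement inequality shows that the action of any shell is at least that of the undamped ball of equal volume. By scaling, $Q_0(\rho)/\rho^3$ decreases with $\rho$. A path that ends with $\cS<0$ must therefore pass through every volume at which the undamped ball has positive action. This gives $S_{\rm B}\ge S_0(h)$.

For the opposite bound we follow the balls in the damped problem. The slope of $b_\xi$ is at most one, so
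\[
b_\xi(\kappa)\le b_\xi(k)+\frac{\Gamma|\omega|}{2k}.
\]
The angular average of $|\omega|/k$ is $1/2$, and hence $Q\le Q_0+\Gamma V/4$. Moreover $\Lambda\sqrt{\rho^2-\tau^2}=1$ for $|\tau|<\rho$, so that $D=V/\pi$ exactly. We conclude that
\begin{equation}
S_0(h)\le S_{\rm B}\le S_0(h-h_1),\qquad h_1=\frac\Gamma4+\frac\beta\pi ,
\label{eq:weak}
\end{equation}
for every $h>h_1$. The corresponding shift of the electric field is
\begin{equation}
\varepsilon_1=\frac{\hbar v_{\rm F}\,(\pi^2\eta\gamma^2+\eta_{\rm v}\gamma^3)}{8\pi eA_0(L+2\xi)} .
\label{eq:e1}
\end{equation}
The shift $h_1$ contains neither the sample size nor a logarithm.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Effects of Strong Damping}
\label{sec:strong}

\subsection{The overdamped ring}
\label{sec:ring}

We first keep only the core friction and treat the line tension as a constant $\sigma$, as MM do:
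\begin{equation}
\cS_{\rm loc}=\beta D+\int\dd\tau\left[2\pi\sigma R\sqrt{1+\dot R^2}-\pi hR^2\right].
\label{eq:loc}
\end{equation}
We return to the full action (\ref{eq:action}) in \S\,\ref{sec:core}. Introduce
\[
R(\tau)=R_{\rm c}X(t),\qquad t=\tau/\tau_{\rm c},\qquad
R_{\rm c}=\frac\sigma h,\qquad \tau_{\rm c}=\frac{\beta R_{\rm c}}{\pi h},
\]
where $R_{\rm c}$ is the radius of the static critical ring. For $h\ll\beta$ the velocity scale $R_{\rm c}/\tau_{\rm c}$ is small. We drop $\dot R^2$ for now, and bound the error in eq.\,(\ref{eq:locbound}). Then $\cS_{\rm loc}=2\beta R_{\rm c}^3J$, with
\begin{equation}
J[X]=\tfrac12D[X]+M-\tfrac12N,\qquad M=\int X\dd t,\qquad N=\int X^2\dd t .
\end{equation}

Following the idea of Coleman, Glaser and Martin \cite{CGM}, we replace the saddle point problem by a minimum problem. The ratio $DM^3/N^3$ is invariant under rescaling of both $X$ and $t$. Define
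\begin{equation}
c=\inf\frac{DM^3}{N^3},
\label{eq:c}
\end{equation}
where $X\ge0$ and $0<M,N<\infty$. We show in the Appendix that $c$ is positive and is attained by an even function $X$ which does not increase with $|t|$. This function is bounded, has a square integrable derivative, and vanishes outside a finite interval.

We fix the two scales of the minimizer by $N=2M$ and $D=2M/3$. The condition $\delta\ln(DM^3/N^3)=0$ then becomes $\delta J=0$, and
\begin{equation}
D=8c,\qquad M=12c,\qquad N=24c,\qquad J=4c .
\label{eq:virial}
\end{equation}
Any nonzero shell which is stationary under stretching of time has $N=2M$, and thus $J=D/2\ge4c$. Hence $X$ is a bounce of least action. Where $X>0$ it obeys
\begin{equation}
X\Lambda X+\tfrac12\Lambda(X^2)=X-1 .
\label{eq:EL}
\end{equation}
With $u=1-X$ this reads
\begin{equation}
2\Lambda u-u=u\Lambda u+\tfrac12\Lambda(u^2).
\label{eq:Babenko}
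\end{equation}
This is Babenko's equation for the elevation $u$ of a steady gravity wave on deep water, written in the conformal coordinate \cite{Babenko,BDT}. The squared wave speed divided by the gravitational acceleration equals $2$, and the radius of the ring is the depth of the surface below the stagnation level.

Smooth periodic solutions of eq.\,(\ref{eq:Babenko}) are known to satisfy Bernoulli's law \cite{BDT}. The bounce solves the equation only on an interval, so we derive the law directly. We use the interior variation familiar from conformal mapping and from the loop equations of matrix models. Displace the time argument by an amount proportional to $v(t)=1/(t-\zeta)$, with ${\rm Im}\,\zeta>0$, treating the real and imaginary parts separately. The kernel $(t-t')^{-2}$ in $D$ changes by
\[
\partial_t\partial_{t'}\frac{v(t)-v(t')}{t-t'}=-\frac1{(t-\zeta)^2(t'-\zeta)^2}.
\]
Define
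\begin{equation}
f(\zeta)=\frac1\pi\int\frac{X\,\dd t}{(t-\zeta)^2},\qquad
g(\zeta)=\frac1{2\pi}\int\frac{X^2\,\dd t}{(t-\zeta)^2}.
\end{equation}
The terms $X(t)^3$ and $X(t')^3$ in the numerator of $D$ drop out, because $\int\dd t\,(t-\zeta)^{-2}=0$. We find $\delta D=2\pi fg$, $\delta M=-\pi f$ and $\delta N=-2\pi g$. Thus $\delta J=0$ gives
\begin{equation}
(1+f)(1-g)=1
\label{eq:loop}
\end{equation}
in the whole upper half plane. On the real axis,
\[
1+f=1-\Lambda X+i\dot X,\qquad 1-g=1+\tfrac12\Lambda(X^2)-iX\dot X .
\]
Equation (\ref{eq:EL}) says that $1-g=X\,\overline{(1+f)}$. Therefore, almost everywhere on the interval where $X>0$,
\begin{equation}
X\left[(1-\Lambda X)^2+\dot X^2\right]=1 .
\label{eq:Bernoulli}
\end{equation}
This first integral takes the place of the energy conservation of an undamped bounce.

We now use it to bound $c$ from below. Let $Y=X(0)$ be the largest radius, so that $Y\ge N/M=2$. For $0<p<1$ we have the identity
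\[
(Y+pX)^2=(1+p)^2YX+(Y-X)(Y-p^2X).
\]
By eq.\,(\ref{eq:Bernoulli}), $\sqrt X\,(1-\Lambda X,|\dot X|)$ is a unit vector. The Cauchy--Schwarz inequality then gives
\[
Y+pX\ge(1+p)\sqrt Y\,X(1-\Lambda X)+\sqrt{X(Y-X)(Y-p^2X)}\;|\dot X| .
\]
We multiply by $X$ and integrate over $t$. Using $N=2M$ and $\int X^2(1-\Lambda X)\dd t=N-D=4M/3$, we obtain
\begin{align}
M\left[Y+2p-\tfrac43(1+p)\sqrt Y\right]
&\ge2Y^{7/2}\int_0^1s^{3/2}\sqrt{(1-s)(1-p^2s)}\,\dd s\nonumber\\
&\ge\frac\pi{64}\left(3+5\sqrt{1-p^2}\right)Y^{7/2}.
\end{align}
The second step uses $\sqrt{1-p^2s}\ge1-s+s\sqrt{1-p^2}$. With $p=11/40$ this becomes
\begin{equation}
M\,\Phi(\sqrt Y)>0.38323,\qquad \Phi(x)=\frac{x^2-1.7x+0.55}{x^7}.
\label{eq:Phi}
\end{equation}
Since $\Phi'(x)=-5(x-0.5)(x-1.54)/x^8$, the maximum of $\Phi$ for $x\ge\sqrt2$ is $\Phi(1.54)<0.014780$. Hence $12c=M>25.92$.

For an upper bound we insert $X=(6-t^2)\sqrt{1-t^2}$, $|t|<1$, into eq.\,(\ref{eq:c}). On this interval $\Lambda X=13/2-3t^2$. We get $M=23\pi/8$, $N=1572/35$ and $D=4006/15$, so that $DM^3/N^3=2.1718\ldots$. Together the two bounds give
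\begin{equation}
2.160<c<2.172 .
\label{eq:cbounds}
\end{equation}

They also fix the size of the emerging ring. Since $M<26.07$, eq.\,(\ref{eq:Phi}) requires $\Phi(\sqrt Y)>0.01470$, whereas $\Phi(1.5)$ and $\Phi(1.58)$ are both below $0.01467$. Thus
\begin{equation}
2.25\,R_{\rm c}<R(0)<2.5\,R_{\rm c}.
\label{eq:Y}
\end{equation}

Finally we check that $4c$ is the height of the pass for $J$, taking paths along which $M$ is also continuous. Every such path contains shells with $M-N/2$ negative and arbitrarily close to zero. They have $D>8c$ by eq.\,(\ref{eq:c}), so $\sup J\ge4c$. Conversely, along the path $(1+\delta)X(t/\lambda)$ with $\lambda$ increasing from zero, $J$ stays below $4c(1+\delta)^3$ and eventually becomes negative. (The jump of $D$ at $\lambda=0$ can be avoided by first growing the radius at a very small $\lambda$.)

The inertia that we dropped adds a nonnegative amount, at most $2\pi\sigma\int R|\dot R|\dd\tau=2\pi\sigma R(0)^2$ on this path. Letting $\delta\to0$ and using eqs.\,(\ref{eq:cbounds}) and (\ref{eq:Y}), we find for the action (\ref{eq:loc}), at every field,
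\begin{equation}
1\le\frac{S_{\rm B}}{4\pi c\,\eta_{\rm v}\gamma^3R_{\rm c}^3}\le1+2.3\,\frac h\beta .
\label{eq:locbound}
\end{equation}

\subsection{The full action with core friction}
\label{sec:core}

We now show that the same constant governs the action (\ref{eq:action}), which includes the nonlocal elasticity, the inertia and the phase friction. We let $h\to0$ at fixed $\xi$, $\beta>0$ and $\Gamma\ge0$.

For the lower bound put $U=\int[E(R)-\pi hR^2]\dd\tau$, so that $\cS\ge\beta D+U$. Since $U$ is a bounded quadratic form in $\chi$, it is continuous along a path. Every path therefore contains shells with $U$ negative and arbitrarily close to zero.

Let $\sigma_0=\Sigma(1/h\xi)$, which exceeds $1$ for small $h$, and let $\tilde R=\max(R-1/h,0)$. For $R\le1/h$ we have $E(R)\ge2\pi\sigma_0hR^2\ge\pi hR^2$. For $R\ge1/h$ we have $E(R)\ge2\pi\sigma_0R$. In both cases
\[
E(R)-\pi hR^2\ge2\pi(\sigma_0-1)\tilde R-\pi h\tilde R^2 .
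\]
Hence $U<0$ implies $\int\tilde R^2\dd\tau/\int\tilde R\,\dd\tau>2(\sigma_0-1)/h$. Also $D[R]\ge D[\tilde R]$, because neither factor in the numerator of eq.\,(\ref{eq:D}) increases when $R$ is replaced by $\tilde R$. By eq.\,(\ref{eq:c}), every path satisfies
\begin{equation}
\sup\cS\ge8c\beta\,(\sigma_0-1)^3/h^3 .
\label{eq:corelow}
\end{equation}

For the upper bound let $\theta(r)$ be the total time during which $R(\tau)>r$, and define
\begin{equation}
P=2\pi\int R\,\dd\tau=2\pi\int_0^\infty\theta\,\dd r,\qquad
W=\int\dd^2r\,\sqrt\theta .
\end{equation}
Since $b_\xi$ is increasing and subadditive,
\[
b_\xi(\kappa)\le b_\xi(q)+\sqrt{\Gamma|\omega|}+b_\xi(|\omega|).
\]
The last two terms act at each ${\bf r}$ separately. For a time interval of length $\theta$ the second term gives
\begin{equation}
\frac2\pi\int_0^\infty\sqrt{\Gamma\omega}\,\frac{1-\cos\omega\theta}{\omega^2}\,\dd\omega=\mu\sqrt\theta,
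\qquad \mu=\sqrt{\frac{8\Gamma}\pi}.
\end{equation}
The third gives $O(\ln(2+\theta/\xi))$, which is at most $\delta\sqrt{\theta/\xi}+C_\delta$ for any $\delta>0$. Consequently, if $R$ is even, does not increase with $|\tau|$, and has $R(0)\le\ell^2/h$, then
\begin{equation}
Q\le\sigma_+P+\mu_+W+C_\delta\pi R(0)^2 .
\label{eq:Qup}
\end{equation}
Here $\sigma_+=\Sigma(\ell^2/h\xi)$ and $\mu_+=\mu+\delta/\sqrt\xi$.

Take the path $R=\rho X(\tau/\lambda)$, where $X$ is the bounce of \S\,\ref{sec:ring} and $\rho=(1+\delta)\sigma_+/h$. Then
\[
\cS\le8c\beta\rho^3-2\pi\delta\sigma_+\rho M\lambda+\mu_+\rho^2W[X]\sqrt\lambda+O(\rho^2).
\]
The right side is negative for large $\lambda$. The two terms that depend on $\lambda$ have a maximum of order $\rho^3/\delta\sigma_+$, which is $o(\rho^3)$. By eq.\,(\ref{eq:Sigma}), both $\sigma_0$ and $\sigma_+$ equal $(\ell/\pi)[1+o(1)]$. Letting $h\to0$ and then $\delta\to0$, we meet the lower bound (\ref{eq:corelow}). Therefore
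\begin{equation}
S_{\rm B}=\frac{4c}{\pi^2}\,\eta_{\rm v}\gamma^3\,\frac{\ell^3}{h^3}\,[1+o(1)]
\qquad(\eta_{\rm v}>0).
\label{eq:maincore}
\end{equation}
The leading term does not depend on $\eta$.

\subsection{The full action with phase friction alone}
\label{sec:phase}

Next we let $h\to0$ at $\beta=0$ and fixed $\Gamma>0$. For the upper bound we take cylinders of radius $R=3\sigma_+/h$ and increasing duration $\theta$. Equation (\ref{eq:Qup}) gives
\begin{equation}
\cS\le-\pi\sigma_+R\theta+\pi\mu_+R^2\sqrt\theta+O(R^2)
\le\frac{27\pi}4\frac{\sigma_+^2\mu_+^2}{h^3}+O(R^2),
\label{eq:phaseup}
\end{equation}
and $\cS<0$ for large $\theta$.

The reason why no other shape does better is the inequality
\begin{equation}
V^3\le\frac{P^2W^2}{4\pi},
\label{eq:iso}
\end{equation}
which is an equality for cylinders. To prove it, note that $\theta(r)$ does not increase, so $r\theta(r)\le\int_0^r\theta\,\dd r'$. Multiplying by $2\pi\theta$ and integrating, we get $\int\theta^2\dd^2r\le P^2/4\pi$. H\"older's inequality, $V=\int\theta\,\dd^2r\le(\int\theta^2\dd^2r)^{1/3}W^{2/3}$, completes the proof.

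To apply eq.\,(\ref{eq:iso}) we must extract both $P$ and $W$ from $Q$. Fix a large number $K$ and put $a=1/Kh$, which exceeds $\xi$ for small $h$. Both $b_a$ and $b_\xi-b_a$ are increasing functions, so
\[
b_\xi(\kappa)\ge(b_\xi-b_a)(q)+b_a\big(\sqrt{\Gamma|\omega|}\big).
\]
In the second term we replace the set of slipped times at each ${\bf r}$ by an interval, using the rearrangement inequality. This gives
\begin{equation}
Q\ge\int\dd\tau\,E_a(R)+\int\dd^2r\,w(\theta),
\label{eq:split}
\end{equation}
where
\begin{align*}
E_a(R)&=2\pi R\,[\Sigma(R/\xi)-\Sigma(R/a)],\\
w(\theta)&=\frac2\pi\sqrt{\Gamma\theta}\int_0^\infty
\frac{(1-\cos x)\,\dd x}{x^{3/2}\big(1+a\sqrt{\Gamma x/\theta}\big)} .
\end{align*}
Because the two symbols are increasing, $E_a(R)/R^2$ and $w(\theta)/\theta$ are decreasing functions.

By eq.\,(\ref{eq:Sigma}), $E_a\ge2\pi\sigma_-R$ for $R\ge a$, where $\sigma_-=\ell/\pi+O(1)$ at fixed $K$. Likewise $w\ge\mu_K\sqrt\theta$ for $\theta\ge\theta_0=K\Gamma a^2$. Here $\mu_K=w(\theta_0)/\sqrt{\theta_0}$ is independent of $h$ and tends to $\mu>\sqrt\Gamma$ as $K\to\infty$. Below these thresholds, monotonicity gives, for large $K$ and small $h$,
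\begin{align*}
E_a(R)&\ge2\pi\sigma_-R^2/a\ge\sqrt K\,h\,\pi R^2&&(R<a),\\
w(\theta)&\ge\mu_K\theta/\sqrt{\theta_0}\ge\sqrt K\,h\,\theta&&(\theta<\theta_0).
\end{align*}

Remove from the slipped region all points with $R(\tau)<a$ or $\theta(r)<\theta_0$. By eq.\,(\ref{eq:split}), the removed volume is at most $Q/(\sqrt Kh)$. What remains is again the region swept by a circular ring, whose quantities we mark by primes. Equations (\ref{eq:split}) and (\ref{eq:iso}) yield
\[
Q\ge\sigma_-P'+\mu_KW'\ge2(4\pi)^{1/4}\sqrt{\sigma_-\mu_K}\;V'^{\,3/4}.
\]
If $Q\le2hV$, then $V'\ge(1-2/\sqrt K)V$. Every shell therefore satisfies
\[
Q\ge\min\big(2hV,\,BV^{3/4}\big),\qquad
B=2(4\pi)^{1/4}\sqrt{\sigma_-\mu_K}\,\big(1-2/\sqrt K\big)^{3/4}.
\]

A shell with $\cS<0$ must thus have $V>(B/h)^4$. Every path crosses $V=(3B/4h)^4$, and there $\cS\ge27B^4/256h^3$. Letting $h\to0$, and then $K\to\infty$ and $\delta\to0$, we meet the upper bound (\ref{eq:phaseup}). Therefore
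\begin{equation}
S_{\rm B}=108\,\eta\gamma^2\,\frac{\ell^2}{h^3}\,[1+o(1)]
\qquad(\eta_{\rm v}=0,\ \eta>0).
\label{eq:mainphase}
\end{equation}
To leading order the pass is reached by a cylinder of radius $3\ell/\pi h$ and duration $18\Gamma/\pi h^2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding Remarks}
\label{sec:conc}

In terms of the electric field, the weak-field exponent is $S_{\rm B}/\hbar\simeq(\varepsilon_2/\varepsilon)^3$, with
\begin{equation}
\varepsilon_2^3=\frac{\hbar^2v_{\rm F}^3}{e^3(L+2\xi)^3}\times
\begin{cases}
\frac12\pi c\,\eta_{\rm v}\gamma^3\ell^3&(\eta_{\rm v}>0),\\[3pt]
\frac{27}2\pi^3\eta\gamma^2\ell^2&(\eta_{\rm v}=0),
\end{cases}
\end{equation}
and $2.160<c<2.172$. This proves the power $\varepsilon^{-3}$ proposed by MM, but changes the rest of their strong damping result.

In their cylinder action both kinds of friction contribute terms of order $\ell^4/h^3$. (Their final formula displays one of the four logarithms.) We find $\ell^3$ for the core and $\ell^2$ for the phase. With core friction the flat ends of a cylinder cost an extra logarithm, which the true bounce avoids by opening continuously. With phase friction the cylinder is optimal, but the phase must be allowed to relax. The displacement of a straight vortex changes the phase by an amount that falls off as the inverse distance, which is not square integrable in three dimensions. This is the origin of the size dependent coefficients $L_\Lambda$ and $C$ of ref.~\cite{MM}. In our results $L$ enters only through the driving force.

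For the experiment of ref.~\cite{ZZ}, MM estimated $\varepsilon_1L\sim2\times10^{-7}$\,V from the core friction, against $\varepsilon_0L\simeq0.3$\,V. The core part of eq.\,(\ref{eq:e1}) is smaller than their expression, and with their parameters the phase part is smaller still. Equation (\ref{eq:weak}) thus confirms, without any assumption on the shape, their conclusion that this dissipation is negligible there. The cubic law requires weaker fields or stronger friction.

The correspondence with water waves extends to a finite temperature $T$. The positive periodic instantons of the overdamped ring are solutions of eq.\,(\ref{eq:Babenko}), and the branch that bifurcates from the static ring $u=0$ is that of the Stokes waves. Insert $u=u_0+\alpha\cos\nu t+u_2\cos2\nu t+\cdots$. The first order in $\alpha$ gives $\nu=1/2$, and the second gives $u_0=-\alpha^2/4$ and $u_2=\alpha^2/2$. The third gives $2\nu-1=2\nu(u_0+u_2)$, which is Stokes' correction to the wave speed. Since $\nu$ is proportional to $T$,
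\begin{equation}
T=T_0\left[1+\frac{\alpha^2}4+O(\alpha^4)\right],\qquad
k_{\rm B}T_0=\frac{\hbar v_{\rm ph}h^2}{4\beta\sigma},
\end{equation}
where $v_{\rm ph}$ is the phason velocity. The period thus shortens as the amplitude grows. By the usual criterion \cite{GB}, this signals a first-order crossover from tunneling to activation. We have not determined the temperature at which it occurs.

Our results concern the semiclassical exponent for circular rings in the phenomenological model (\ref{eq:model}), and not the prefactor. The constant $c$ is bracketed, not evaluated in closed form. The limits (\ref{eq:maincore}) and (\ref{eq:mainphase}) are established only to logarithmic accuracy, whereas eqs.\,(\ref{eq:weak}) and (\ref{eq:locbound}) hold at finite field.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Existence and Regularity of the Bounce}

We prove the properties of the minimizer of eq.\,(\ref{eq:c}) used in \S\,\ref{sec:ring}. Write $X'=X(t')$, and let $F=(X^2-X'^2)(X-X')$ be the numerator in $D$.

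{\it Rearrangement.} Replace $X$ by $\min(X,n)$ and the kernel by $[\delta^2+(t-t')^2]^{-1}$. The double integral in $D$ becomes
\[
\frac{2\pi}\delta\int X^3\dd t-2\int\frac{X^2X'\,\dd t\,\dd t'}{\delta^2+(t-t')^2}.
\]
By the Riesz inequality it does not increase under symmetric decreasing rearrangement. Monotone convergence as $n\to\infty$ and $\delta\to0$ gives the same for $D$, while $M$ and $N$ are unchanged. We may therefore take a minimizing sequence which is even, nonincreasing in $|t|$, and scaled so that $M=N=1$.

{\it Existence.} For $t>0$ such functions obey $X(t)\le1/2t$. Restricting the double integral to $(0,t)\times(2t,3t)$ and using $F\ge|X-X'|^3$, we get
\[
[X(t)-X(2t)]^3\le18\pi D .
\]
Iteration shows that the whole sequence is bounded by a constant times $\min(1+|\ln t|,1/t)$, which lies in $L^2$ and $L^3$. By Helly's theorem a subsequence converges pointwise. The limit has $N=1$ by dominated convergence, and $M\le1$ and $D\le c$ by Fatou's lemma. It is thus a minimizer, and $c>0$ because it is not constant. It is continuous for $t\ne0$, since a jump would make $D$ infinite. From now on we scale it as in eq.\,(\ref{eq:virial}).

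{\it The interior variation.} Let $v$ be the real or imaginary part of $1/(t-\zeta)$, and define $X_s(t+sv(t))=X(t)$ for small $s$. A change of variables gives $M_s=\int X(1+s\dot v)\dd t$, the analogous formula for $N_s$, and
\[
D[X_s]-D[X]=\frac1{2\pi}\int\dd t\,\dd t'\,F\;\partial_t\partial_{t'}
\ln\left[1+s\,\frac{v(t)-v(t')}{t-t'}\right].
\]
The factor multiplying $F$ is bounded by a constant times $|s|/[(1+t^2)(1+t'^2)]$. Since $X\in L^1\cap L^3$, we may differentiate at $s=0$ under the integral. Equation (\ref{eq:loop}) therefore holds without any smoothness assumption on $X$.

{\it Boundedness.} For $y>0$ let
\[
m_j(y)=\frac1\pi\int\frac{X(yt)^j}{1+t^2}\,\dd t\qquad(j=1,2).
\]
Then $f(iy)=\dd m_1/\dd y$ and $g(iy)=\frac12\,\dd m_2/\dd y\le0$. Equation (\ref{eq:loop}) implies $\dd m_1/\dd y>-1$. Hence $Y=m_1(0+)\le m_1(1)+1$ is finite, and $X$ is continuous and of bounded variation on the whole line.

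{\it Absolute continuity.} An integration by parts shows that ${\rm Im}\,f$ and ${\rm Im}\,g$ are the Poisson integrals of the measures $\dd X$ and $X\dd X$. Equation (\ref{eq:loop}) gives ${\rm Im}\,g={\rm Im}\,f/|1+f|^2$, and so
\begin{equation}
0\le{\rm Im}\,f\;{\rm Im}\,g\le1 .
\label{eq:prod}
\end{equation}
We use two standard facts about the Poisson integral of a finite positive measure \cite{Rudin}. At the boundary it tends to the density of the absolutely continuous part at Lebesgue almost every point, and to infinity at almost every point of the singular part. They apply here because our measures have a fixed sign on each half line.

Where $X>0$, the singular parts of $\dd X$ and $X\dd X$ have the same null sets. If they were nonzero, both factors in eq.\,(\ref{eq:prod}) would diverge at a common point. They therefore vanish. By continuity and monotonicity, $\dd X$ has no mass at $t=0$ or on the set $X=0$. Thus $X$ is absolutely continuous, and eq.\,(\ref{eq:prod}) gives $X\dot X^2\le1$ almost everywhere. It follows that
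\[
\int\dot X^2\dd t\le2\int_0^YX^{-1/2}\dd X=4\sqrt Y .
\]

{\it The equation of motion.} We now know that $\Lambda X$ and $\Lambda(X^2)$ are square integrable, so $f$ and $g$ have almost everywhere the boundary values stated in \S\,\ref{sec:ring}. Smooth variations supported in the open set $X>0$ give eq.\,(\ref{eq:EL}) almost everywhere on that set. Every term of that equation except the constant is square integrable on the line, so the set is a finite interval. This completes the proof of eq.\,(\ref{eq:Bernoulli}).

\begin{thebibliography}{99}
\bibitem{Gruner} G. Gr\"uner, {\it Density Waves in Solids} (Addison-Wesley, Reading, 1994).
\bibitem{FLR} H. Fukuyama and P. A. Lee, Phys. Rev. B {\bf 17}, 535 (1978); P. A. Lee and T. M. Rice, Phys. Rev. B {\bf 19}, 3970 (1979).
\bibitem{ZZ} S. V. Zaitsev-Zotov, Phys. Rev. Lett. {\bf 71}, 605 (1993).
\bibitem{Coleman} S. Coleman, Phys. Rev. D {\bf 15}, 2929 (1977).
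\bibitem{Duan} J.-M. Duan, Phys. Rev. B {\bf 48}, 4860 (1993).
\bibitem{Maki} K. Maki, Phys. Lett. A {\bf 202}, 313 (1995).
\bibitem{Hatakenaka} N. Hatakenaka, M. Shiobara, K. Matsuda and S. Tanda, Phys. Rev. B {\bf 57}, R2003 (1998).
\bibitem{Hayashi} M. Hayashi, arXiv:cond-mat/9801094.
\bibitem{CL} A. O. Caldeira and A. J. Leggett, Ann. Phys. (N.Y.) {\bf 149}, 374 (1983).
\bibitem{MM} H. Miyake and H. Matsukawa, {\it Effects of Dissipation on Quantum Phase Slippage in Charge Density Wave Systems}, arXiv:cond-mat/9810133.
\bibitem{Hida} K. Hida and U. Eckern, Phys. Rev. B {\bf 30}, 4096 (1984).
\bibitem{Iengo} R. Iengo and G. Jug, arXiv:cond-mat/9506062.
\bibitem{Pagni} V. Pagni, L. Batini and N. Defenu, arXiv:2607.03274.
\bibitem{KCO} M. Koslowski, A. M. Cuiti\~no and M. Ortiz, J. Mech. Phys. Solids {\bf 50}, 2597 (2002).
\bibitem{LL} E. H. Lieb and M. Loss, {\it Analysis}, 2nd ed. (American Mathematical Society, Providence, 2001), Theorem 3.7.
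\bibitem{CGM} S. Coleman, V. Glaser and A. Martin, Commun. Math. Phys. {\bf 58}, 211 (1978).
\bibitem{Babenko} K. I. Babenko, Sov. Math. Dokl. {\bf 35}, 599 (1987).
\bibitem{BDT} B. Buffoni, E. N. Dancer and J. F. Toland, Arch. Ration. Mech. Anal. {\bf 152}, 207 (2000).
\bibitem{GB} E. M. Chudnovsky, Phys. Rev. A {\bf 46}, 8011 (1992); D. A. Gorokhov and G. Blatter, Phys. Rev. B {\bf 56}, 3130 (1997).
\bibitem{Rudin} W. Rudin, {\it Real and Complex Analysis}, 3rd ed. (McGraw-Hill, New York, 1987), Chaps. 7 and 11.
\end{thebibliography}

\end{document}
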